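# Implementability of Fully Asynchronous Global Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global protocol is implementable if some deadlock-free system of local machines exhibits exactly its behaviors. We study implementability for protocols given by automata over separate send and receive events. Such protocols can express crossing messages, races, timeouts and mixed choice. Implementations use unbounded peer-to-peer, mailbox, senderbox or bag channels, in any combination. We show that implementability is PSPACE-complete for a syntactic class that contains, up to equivalence, *every* implementable finite protocol. It is coNP-complete for this class when final states are sinks. It is also PSPACE-complete for trim unambiguous protocols, with no restriction on choice or loops, and it becomes undecidable at ambiguity two. For unrestricted finite protocols, we give a polynomial-space test that accepts every implementable protocol and accepts only protocols whose projection is deadlock-free. All upper bounds follow from one characterization, which decides questions about unbounded executions by inspecting runs of the protocol.

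**Keywords:** asynchronous communication, global protocols, realizability, mixed choice, communicating state machines

## 1 Introduction

Top-down design of message-passing systems begins with a global description of the intended interactions and derives one local machine per participant. The method depends on *implementability*: can machines with only a local view produce exactly the specified behaviors without deadlock? This cannot be answered by simply verifying the derived machines, because finite-state machines with unbounded queues are Turing-complete [6].

Precise answers are known under restrictions on the protocol. Li et al. [18] characterize implementability over peer-to-peer FIFO channels, and Li and Wies [19] extend the characterization to a range of network architectures. Both works assume that protocols are *1-synchronous*, so that each message is sent and received in one step. They also assume that choice is *sender-driven* and that final states are sinks. These assumptions exclude messages that cross, receivers that resolve a race, and participants that choose between waiting and timing out.

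More liberal formalisms exist, but their known decidable fragments carry other restrictions. For high-level message sequence charts (HMSCs), Lohrey [20] requires every loop to have a connected communication graph. For protocol state machines, Stutz and D'Osualdo [25] treat a subclass of the sender-driven ones. Some restriction is necessary, since the general problem is undecidable [20, 25]. This leaves the question of whether decidability forces us to give up any implementable behavior at all.

We show that it does not. We consider finite automata over send and receive events. The runs written in the automaton keep boundedly many messages in transit, but the executions they describe need not. Call such a protocol *confluent* if it is deterministic and, at every branching, two alternatives either compete for a participant or a queue end, or commute. All sender-driven protocols are confluent. We prove that implementability is decidable for confluent protocols, and that every implementable protocol has a computable confluent equivalent. For an arbitrary protocol, all reasoning about unbounded queues can therefore be carried out effectively. What remains is to compare two finite automata up to commutation, which we do by counting when the protocol is unambiguous.

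| Finite protocols | Implementability |
|---|---|
| confluent and sink-final | coNP-complete |
| confluent | PSPACE-complete |
| trim and unambiguous | PSPACE-complete |
| globally cooperative, e.g. with at most three participants | decidable |
| ambiguity two, one non-confluent state, four participants | undecidable |

Our semantics agrees with that of [19] on their protocols for peer-to-peer, mailbox, senderbox and bag networks, and mixtures of these. The upper bounds also hold for queues with several senders and several receivers, such as a monobox. There, however, we count the order of messages in the queue as part of the specified behavior, whereas [19] does not. We make no claim about their monobox semantics, or about buffers other than queues and bags.

*Contributions.*

- We characterize implementability of confluent protocols, finite or infinite, by two coherence conditions (Theorem 5.4).
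- We reduce implementability of arbitrary bounded protocols to the confluent case and an inclusion up to commutation (Theorem 6.2).
- We obtain a complete projection procedure that guarantees deadlock freedom for all finite protocols. We also decide whether given local machines implement some protocol with a given bound (Theorem 7.3).
- We establish the classification in the table (Theorems 7.2 and 7.5–7.7).

## 2 Motivating Example

A client sends a request to a server, which responds. The client either reads the response and confirms it, or times out, sends a cancellation, and then discards the response. The server reports each round to a logger. Writing $!m$ and $?m$ for the sending and receipt of $m$, the protocol repeats the following round forever:

$$
!\mathsf{req}\ ?\mathsf{req}\ !\mathsf{resp}\ \big(\ ?\mathsf{resp}\ !\mathsf{ok}\ ?\mathsf{ok}\ \ +\ \ !\mathsf{cancel}\ ?\mathsf{resp}\ ?\mathsf{cancel}\ \big)\ !\mathsf{log}\ ?\mathsf{log}.
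$$

The client chooses between a receive and a send, so the choice is not sender-driven. In the second branch the response and the cancellation cross, so no 1-synchronous protocol has this behavior. Queues are unbounded, because the logger can fall arbitrarily far behind.

*Determining implementability.* On a peer-to-peer network, the server reads the client's messages in order and follows its choices. On a bag network this fails. Suppose the client has just sent $\mathsf{ok}$, so that the protocol is in the state $s$ before $?\mathsf{ok}$. The local machines can continue with

$$v=\ !\mathsf{req}\ !\mathsf{cancel}\ ?\mathsf{cancel},$$

in which the server applies the next round's cancellation to the current round.

To detect the error, we need only the first event of each participant in $v$. The server demands $?\mathsf{cancel}$, while every run from $s$ first makes it execute $?\mathsf{ok}$. Moreover, all of $v$ but its last event is obtained from a protocol run by stopping some participants early. We will show that whenever an implementation of a confluent protocol can make a wrong move, there is a witness with these two properties.

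## 3 Preliminaries

*Words and transition systems.* We write $u\le w$ if $u$ is a prefix of $w$. Words are finite unless stated otherwise. A labeled transition system (LTS) has one initial state and a set of final states, and may be nondeterministic. A *trace from $s$* is the label of a finite run starting in $s$. We write $\mathrm{Tr}$ for the set of traces from the initial state, and $\mathrm{Acc}$ for the labels of the runs from the initial state to a final state.

*Messages and networks.* A message $m=(p,q,x)$ has a sender $p$, a receiver $q\ne p$ and a value $x$. Its *events* are $!m$, executed by $p$, and $?m$, executed by $q$. A *network architecture* is a map $\mathrm{ch}$ from messages to FIFO queues. Taking $\mathrm{ch}(p,q,x)$ to be $(p,q)$, $q$ or $p$ gives the peer-to-peer, mailbox or senderbox network. Taking $\mathrm{ch}(m)=m$ gives the bag network. We fix an arbitrary architecture.

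Let $\mathrm{snd}_c(w)$ and $\mathrm{rcv}_c(w)$ be the sequences of messages sent to and received from queue $c$ in $w$. A word $w$ is:

- *compliant* if $\mathrm{rcv}_c(u)\le\mathrm{snd}_c(u)$ for all $c$ and all $u\le w$;
- *matched* if it is compliant and $\mathrm{rcv}_c(w)=\mathrm{snd}_c(w)$ for all $c$;
- *$B$-bounded*, for $B\ge1$, if it is compliant and $|\mathrm{snd}_c(u)|-|\mathrm{rcv}_c(u)|\le B$ for all $c$ and all $u\le w$.

*Resources and projections.* A *resource* is a participant or one of the two ends $\mathrm{in}_c,\mathrm{out}_c$ of a queue $c$. Each event uses two resources. The event $!m$ uses its sender and $\mathrm{in}_{\mathrm{ch}(m)}$, and $?m$ uses its receiver and $\mathrm{out}_{\mathrm{ch}(m)}$. Two events are *independent* if they share no resource.

Let $w{\Downarrow}r$ be the subword of events of $w$ that use $r$. We write $u\sqsubseteq w$ if $u{\Downarrow}r\le w{\Downarrow}r$ for all $r$. We write $u\approx w$, and call the words *equivalent*, if all these projections are equal. Equivalently, $u$ and $w$ differ by swaps of adjacent independent events [8]. Two words are *compatible* if, on each resource, one projection is a prefix of the other.

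Given $u$ and $w$, mark in $w$ the first $|u|_a$ occurrences of each letter $a$, or all of them if there are fewer. Let $w\wedge u$ be the marked subword and $w\setminus u$ the unmarked subword. Put $u\vee w=u\,(w\setminus u)$.

**Lemma 3.1 (Join and meet).** *Let $u$ and $w$ be compatible.*

1. *For each resource $r$, $(u\vee w){\Downarrow}r$ is the longer and $(w\wedge u){\Downarrow}r$ is the shorter of $u{\Downarrow}r$ and $w{\Downarrow}r$. The marked events form an initial segment of $w{\Downarrow}r$.*
2. *If $u$ and $w$ are compliant, so are $u\vee w$ and $w\wedge u$. The same holds for $B$-boundedness.*

*Proof.* A projection keeps all or none of the occurrences of a letter, so it commutes with marking. For two words of which one is a prefix of the other, (1) is immediate.

For (2), every prefix of $u\vee w$ is a prefix of $u$ or has the form $u\vee w'$ with $w'\le w$. Every prefix of $w\wedge u$ has the form $w'\wedge u$. The words $u$ and $w'$ are compatible, so on a queue $c$ their two send sequences and two receive sequences are prefixes of a single word. By (1), it remains to compare lengths. If $x_1-y_1$ and $x_2-y_2$ lie in $[0,B]$, then so do $\max(x_1,x_2)-\max(y_1,y_2)$ and $\min(x_1,x_2)-\min(y_1,y_2)$. The case $B=\infty$ gives compliance. ∎

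In particular, if $u\sqsubseteq w$, then $u\vee w$ extends $u$ and is equivalent to $w$.

## 4 Implementability of asynchronous protocols

**Definition 4.1 (Implementations).** A *communicating LTS* (CLTS) $\mathcal T$ consists of a deterministic LTS $T_p$ over the events of $p$, for each participant $p$. Its set of traces $\mathrm{Tr}(\mathcal T)$ consists of the compliant words $w$ with $w{\Downarrow}p\in\mathrm{Tr}(T_p)$ for all $p$. Its set of accepted traces $\mathrm{Acc}(\mathcal T)$ consists of the matched words with $w{\Downarrow}p\in\mathrm{Acc}(T_p)$ for all $p$. Its language $\mathcal L(\mathcal T)$ consists of the accepted traces and the infinite words whose finite prefixes are all traces. It is *deadlock-free* if every trace is accepted or extends to a longer trace.

Equivalent traces reach the same *configuration*, that is, the same local states and queue contents. By Lemma 3.1, if $u,w\in\mathrm{Tr}(\mathcal T)$ are compatible, then $u\vee w\in\mathrm{Tr}(\mathcal T)$.

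**Definition 4.2 (Protocols).** A *protocol* $\mathcal S$ is an LTS over events in which every state is reachable, every trace is compliant, every accepted trace is matched, and every non-final state has an outgoing transition. It is:

- *$B$-bounded* if all its traces are;
- *finite* if it has finitely many states and transitions and is $B$-bounded for some $B$;
- *trim* if every state can reach a final state;
- *sink-final* if final states have no outgoing transitions.

In a finite protocol, every closed walk has as many sends as receives on each queue. Otherwise, repeating it would violate boundedness or compliance. Removing closed walks from a run therefore shows that the number of states is a valid bound $B$.

On the peer-to-peer network, finite protocols correspond to the protocol state machines of [25], and HMSCs are obtained by linearizing each chart. Global types with any form of choice, and the protocols of [19], are obtained by splitting each exchange into $!m\,?m$.

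*Global protocol semantics.* Define

$$
\begin{aligned}
\mathrm{Pre}(\mathcal S)&=\{w\text{ compliant}\mid w\sqsubseteq\rho\text{ for some }\rho\in\mathrm{Tr}(\mathcal S)\},\\
\mathrm{Fin}(\mathcal S)&=\{w\text{ compliant}\mid w\approx\rho\text{ for some }\rho\in\mathrm{Acc}(\mathcal S)\}.
\end{aligned}
$$

The semantics $\mathcal C(\mathcal S)$ consists of $\mathrm{Fin}(\mathcal S)$ and the infinite words whose finite prefixes all lie in $\mathrm{Pre}(\mathcal S)$. No bound is imposed on these words.

**Definition 4.3 (Implementability).** $\mathcal T$ *implements* $\mathcal S$ if $\mathcal T$ is deadlock-free and $\mathcal L(\mathcal T)=\mathcal C(\mathcal S)$. A protocol is *implementable* if some CLTS implements it.

The semantics of [19] compares only projections onto participants. Appendix A.1 shows that it coincides with ours whenever each queue has a single sender, or has a single receiver and is fully consumed on every maximal run. This covers all protocols on peer-to-peer, senderbox and bag networks, and all 1-synchronous protocols on mailbox networks.

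**Lemma 4.4.**

1. *Every $w\in\mathrm{Pre}(\mathcal S)\setminus\mathrm{Fin}(\mathcal S)$ has a one-event extension in $\mathrm{Pre}(\mathcal S)$. If $\mathcal S$ and $w$ are $B$-bounded, the extension can be chosen $B$-bounded.*
2. *$\mathcal T$ implements $\mathcal S$ if and only if $\mathrm{Tr}(\mathcal T)=\mathrm{Pre}(\mathcal S)$ and $\mathrm{Acc}(\mathcal T)=\mathrm{Fin}(\mathcal S)$.*

*Proof.* (1) Let $w\sqsubseteq\rho\in\mathrm{Tr}(\mathcal S)$. If $w\approx\rho$, then $\rho$ is not accepted and can be lengthened. So we may assume $w\not\approx\rho$. Then $w\vee\rho$ properly extends $w$, and Lemma 3.1 applies.

(2) By (1), $\mathrm{Pre}(\mathcal S)$ is the set of finite prefixes of $\mathcal C(\mathcal S)$. If $\mathcal T$ is deadlock-free, $\mathrm{Tr}(\mathcal T)$ is the set of finite prefixes of $\mathcal L(\mathcal T)$. This gives necessity. Conversely, the two equalities give $\mathcal L(\mathcal T)=\mathcal C(\mathcal S)$, and (1) gives deadlock freedom. ∎

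*Canonical implementations.* We say that $\mathcal T$ *admits* $\mathcal S$ if $\mathrm{Tr}(\mathcal S)\subseteq\mathrm{Tr}(\mathcal T)$ and $\mathrm{Acc}(\mathcal S)\subseteq\mathrm{Acc}(\mathcal T)$. In that case $\mathrm{Pre}(\mathcal S)\subseteq\mathrm{Tr}(\mathcal T)$ and $\mathrm{Fin}(\mathcal S)\subseteq\mathrm{Acc}(\mathcal T)$.

The *canonical* CLTS of $\mathcal S$ [1, 18] obtains $T_p$ by erasing the events of other participants and applying the subset construction. Thus $\mathrm{Tr}(T_p)=\mathrm{Tr}(\mathcal S){\Downarrow}p$ and $\mathrm{Acc}(T_p)=\mathrm{Acc}(\mathcal S){\Downarrow}p$. It admits $\mathcal S$, and its traces and accepted traces are included in those of every CLTS that admits $\mathcal S$. By Lemma 4.4, $\mathcal S$ is implementable if and only if its canonical CLTS implements it.

## 5 Characterization of implementability

**Definition 5.1 (Confluence).** A protocol is *confluent* if it is deterministic and, whenever $s\xrightarrow{a}s_1$ and $s\xrightarrow{b}s_2$ with $a,b$ independent, there is a state $s'$ with $s_1\xrightarrow{b}s'$ and $s_2\xrightarrow{a}s'$.

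For finite protocols, confluence can be checked in polynomial time. It holds for every deterministic protocol in which the transitions leaving each state belong to one participant. This includes sender-driven choice and the example of §2.

**Lemma 5.2.** *Let $\mathcal S$ be confluent, and let $\alpha\in\mathrm{Tr}(\mathcal S)$ lead to $s$. If $\alpha v\in\mathrm{Pre}(\mathcal S)$, then $v\sqsubseteq\beta$ for some trace $\beta$ from $s$. If $\alpha v\in\mathrm{Fin}(\mathcal S)$, then $v\approx\beta$ for some trace $\beta$ from $s$ to a final state.*

*Proof.* We claim that if $\alpha\sqsubseteq\rho$ are traces from the same state, then $\alpha\vee\rho$ is a trace from that state and ends where $\rho$ does. We use induction on $|\alpha|$, the empty case being trivial.

Let $\alpha=a\alpha'$, and write $\rho=xay$ at the first occurrence of $a$. In $\rho$, the event $a$ comes first on both its resources, so it is independent of every letter of $x$. Applying confluence along $x$ shows that $axy$ is a trace with the same end state as $\rho$. Since $axy\approx\rho$, we have $\alpha'\sqsubseteq xy$, and the induction hypothesis applies after $a$.

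Now let $\rho$ witness $\alpha v\in\mathrm{Pre}(\mathcal S)$ or $\alpha v\in\mathrm{Fin}(\mathcal S)$. Take $\beta=\rho\setminus\alpha$. Then $\alpha\beta\approx\rho$, and we cancel $\alpha$ in each projection. ∎

*Demands.* The *demand* of a word $v$ is the partial map $d_v$ that sends each resource used in $v$ to the first event of $v$ using it. An event $a$ is *ready* in a demand $d$ if $d$ maps both resources of $a$ to $a$. Thus $a$ is ready in $d_v$ exactly when $a\sqsubseteq v$.

A state $s$ *serves* $d$ if there is a trace $\gamma a$ from $s$ such that $a$ is ready in $d$ and no event of $\gamma$ uses a resource in $\operatorname{dom}d$.

*Probes.* A *cut* of a word $\beta$ is obtained by keeping or dropping each event, so that no kept event shares a resource with an earlier dropped event. Every cut $u$ of $\beta$ satisfies $u\sqsubseteq\beta$.

A *probe at $s$* is a pair $(\alpha,u)$ such that $\alpha\in\mathrm{Tr}(\mathcal S)$ leads to $s$, $u$ is a cut of a trace from $s$, and $\alpha u$ is compliant. Then $\alpha u\in\mathrm{Pre}(\mathcal S)$. Confluent protocols satisfy a converse:

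> $(\ast)$ If $\alpha\in\mathrm{Tr}(\mathcal S)$ and $\alpha v\in\mathrm{Pre}(\mathcal S)$, then there is a probe $(\alpha,u)$ with $u\approx v$.

Indeed, take $\beta$ from Lemma 5.2 and put $u=\beta\wedge v$. By Lemma 3.1, $u$ is a cut equivalent to $v$, and $\alpha u=\alpha\beta\wedge\alpha v$ is compliant.

**Definition 5.3 (Coherence Conditions).** A CLTS $\mathcal T$ is *coherent* with a confluent protocol $\mathcal S$ if the following hold for every state $s$ and every probe $(\alpha,u)$ at $s$.

- *Demand Coherence.* For every event $e$ with $\alpha ue\in\mathrm{Tr}(\mathcal T)$, the state $s$ serves $d_{ue}$.
- *Termination Coherence.* Suppose $\alpha u\in\mathrm{Acc}(\mathcal T)$. If $u$ is empty, then $s$ is final. Otherwise, the label of some transition leaving $s$ is ready in $d_u$.

These conditions inspect only cuts of protocol runs, extended by at most one event. They nevertheless control all executions of $\mathcal T$.

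**Theorem 5.4 (Preciseness).** *Let $\mathcal S$ be a confluent protocol, and let $\mathcal T$ admit $\mathcal S$. Then $\mathrm{Tr}(\mathcal T)=\mathrm{Pre}(\mathcal S)$ if and only if Demand Coherence holds. Moreover, $\mathcal T$ implements $\mathcal S$ if and only if $\mathcal T$ is coherent with $\mathcal S$.*

*Proof. Necessity of Demand Coherence.* Suppose $\mathrm{Tr}(\mathcal T)=\mathrm{Pre}(\mathcal S)$. Let $(\alpha,u)$ be a probe at $s$ with $\alpha ue\in\mathrm{Tr}(\mathcal T)$, and put $d=d_{ue}$. By Lemma 5.2, $ue\sqsubseteq\beta$ for a trace $\beta$ from $s$. Let $a$ be the first event of $\beta$ that uses some $r\in\operatorname{dom}d$. Then $\beta{\Downarrow}r$ starts with $a$, so $d(r)=a$. Hence $a$ occurs in $ue$, and its other resource $r'$ also lies in $\operatorname{dom}d$. The same argument gives $d(r')=a$. So the prefix of $\beta$ ending at $a$ shows that $s$ serves $d$.

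*Sufficiency of Demand Coherence.* We prove the following by induction on $|v|$, simultaneously for all $\alpha\in\mathrm{Tr}(\mathcal S)$:

$$\alpha v\in\mathrm{Tr}(\mathcal T)\ \Longrightarrow\ \alpha v\in\mathrm{Pre}(\mathcal S).$$

The case of empty $\alpha$ is the required inclusion. The claim is clear for empty $v$. Let $v=v_0e$, and let $\alpha$ lead to $s$.

By the induction hypothesis, $\alpha v_0\in\mathrm{Pre}(\mathcal S)$. By $(\ast)$, there is a probe $(\alpha,u)$ with $u\approx v_0$. Then $\alpha ue\in\mathrm{Tr}(\mathcal T)$ and $d_{ue}=d_v$. Thus $s$ serves $d_v$ through some trace $\gamma a$.

The words $\gamma a$ and $v$ are compatible:

- On a resource of $a$, the projection of $\gamma a$ is $a$, and that of $v$ starts with $a$.
- On any other resource in $\operatorname{dom}d_v$, the projection of $\gamma a$ is empty.
- On all remaining resources, the projection of $v$ is empty.

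Both $\alpha\gamma a$ and $\alpha v$ are traces of $\mathcal T$, and no letter of $\gamma$ occurs in $v$. Therefore

$$\alpha\gamma a\vee\alpha v=\alpha\gamma a\,(v\setminus a)\in\mathrm{Tr}(\mathcal T).$$

Here $\alpha\gamma a\in\mathrm{Tr}(\mathcal S)$ and $|v\setminus a|=|v|-1$. A second use of the induction hypothesis puts this join in $\mathrm{Pre}(\mathcal S)$. The word $\alpha v$ is compliant and lies below the join in $\sqsubseteq$, so $\alpha v\in\mathrm{Pre}(\mathcal S)$.

*Termination Coherence.* Assume from now on that $\mathrm{Tr}(\mathcal T)=\mathrm{Pre}(\mathcal S)$. By Lemma 4.4, it remains to show that Termination Coherence is equivalent to $\mathrm{Acc}(\mathcal T)\subseteq\mathrm{Fin}(\mathcal S)$.

Suppose the inclusion holds, and let $(\alpha,u)$ be a probe at $s$ with $\alpha u\in\mathrm{Acc}(\mathcal T)$. By Lemma 5.2, $u\approx\beta$ for a trace $\beta$ from $s$ to a final state. If $u$ is empty, then $s$ is final. Otherwise the first event of $\beta$ is ready in $d_u$.

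Conversely, suppose Termination Coherence holds. We show by induction on $|v|$, for all $\alpha\in\mathrm{Tr}(\mathcal S)$, that $\alpha v\in\mathrm{Acc}(\mathcal T)$ implies $\alpha v\in\mathrm{Fin}(\mathcal S)$. By $(\ast)$, there is a probe $(\alpha,u)$ with $u\approx v$, so $\alpha u\in\mathrm{Acc}(\mathcal T)$. If $v$ is empty, then $\alpha\in\mathrm{Acc}(\mathcal S)$. Otherwise $\alpha a\in\mathrm{Tr}(\mathcal S)$ for some $a\sqsubseteq v$. The join $\alpha a\,(v\setminus a)$ is a trace of $\mathcal T$ equivalent to $\alpha v$, and is thus accepted. By induction it lies in $\mathrm{Fin}(\mathcal S)$, and so does $\alpha v$. ∎

**Corollary 5.5.** *A sink-final confluent protocol is implementable if and only if its canonical CLTS $\mathcal T$ satisfies Demand Coherence.*

*Proof.* Necessity is part of Theorem 5.4. For sufficiency, the theorem gives $\mathrm{Tr}(\mathcal T)=\mathrm{Pre}(\mathcal S)$. Suppose $w\in\mathrm{Acc}(\mathcal T)\setminus\mathrm{Fin}(\mathcal S)$. By Lemma 4.4, $we\in\mathrm{Tr}(\mathcal T)$ for some $e$. Since $w$ is matched, $e$ is a send, say by $p$. By canonicity, $w{\Downarrow}p=\rho{\Downarrow}p$ for some $\rho\in\mathrm{Acc}(\mathcal S)$. Hence $\rho e\in\mathrm{Tr}(\mathcal T)$. But $(\rho,\varepsilon)$ is a probe at a sink, and a sink serves no demand. ∎

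## 6 Reducing arbitrary protocols to confluent protocols

Theorem 5.4 can be applied even when no confluent protocol is given, because the bounded executions of a CLTS supply one.

Let $\mathcal T|_B$ be the LTS whose states are the configurations of $\mathcal T$ reached by $B$-bounded traces. Its transitions are the moves of $\mathcal T$ that leave at most $B$ messages in each queue. A configuration is final if all local states are final and all queues are empty. Thus $\mathcal T|_B$ is deterministic, and its traces are exactly the $B$-bounded traces of $\mathcal T$.

Suppose $wa$ and $wb$ are such traces, with $a,b$ independent. They are compatible, so their joins $wab$ and $wba$ are equivalent $B$-bounded traces. Hence, if $\mathcal T|_B$ has no non-final sink, it is a confluent protocol, and $\mathcal T$ admits it.

We call $\mathcal T$ *$B$-coherent* if $\mathcal T|_B$ has no non-final sink and $\mathcal T$ is coherent with $\mathcal T|_B$.

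**Lemma 6.1.** *A CLTS $\mathcal T$ implements some $B$-bounded protocol if and only if it is $B$-coherent. In that case it implements $\mathcal T|_B$.*

*Proof.* If $\mathcal T$ is $B$-coherent, it implements $\mathcal T|_B$ by Theorem 5.4.

Conversely, let $\mathcal T$ implement a $B$-bounded protocol $\mathcal S$. By Lemma 4.4, every $B$-bounded trace of $\mathcal T$ is accepted or has a proper $B$-bounded extension. So $\mathcal T|_B$ has no non-final sink. Since $\mathrm{Tr}(\mathcal S)\subseteq\mathrm{Tr}(\mathcal T|_B)$, we have

$$\mathrm{Tr}(\mathcal T)=\mathrm{Pre}(\mathcal S)\subseteq\mathrm{Pre}(\mathcal T|_B)\subseteq\mathrm{Tr}(\mathcal T).$$

The same chain holds for $\mathrm{Acc}$ and $\mathrm{Fin}$. Thus $\mathcal T$ implements $\mathcal T|_B$, and Theorem 5.4 gives coherence. ∎

**Theorem 6.2 (Reduction).** *Let $\mathcal S$ be any $B$-bounded protocol, let $\mathcal T$ be its canonical CLTS, and put $\widehat{\mathcal S}=\mathcal T|_B$. If $\mathcal T$ is not $B$-coherent, then $\mathcal S$ is not implementable. If $\mathcal T$ is $B$-coherent, then:*

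1. *$\widehat{\mathcal S}$ is a confluent protocol implemented by $\mathcal T$. Its semantics is the least one that contains $\mathcal C(\mathcal S)$ and belongs to an implementable protocol.*
2. *$\mathcal S$ is implementable if and only if $\mathrm{Tr}(\widehat{\mathcal S})\subseteq\mathrm{Pre}(\mathcal S)$ and $\mathrm{Acc}(\widehat{\mathcal S})\subseteq\mathrm{Fin}(\mathcal S)$.*
3. *If $\mathcal S$ is trim, it is implementable if and only if $\widehat{\mathcal S}$ is trim and $\mathrm{Acc}(\widehat{\mathcal S})\subseteq\mathrm{Fin}(\mathcal S)$.*

*Proof.* The first assertion and the first sentence of (1) follow from Lemma 6.1. Since $\mathcal T$ admits $\mathcal S$, we have $\mathcal C(\mathcal S)\subseteq\mathcal L(\mathcal T)$. If $\mathcal T'$ implements a protocol whose semantics contains $\mathcal C(\mathcal S)$, then $\mathcal T'$ admits $\mathcal S$. Canonicity then gives $\mathcal L(\mathcal T)\subseteq\mathcal L(\mathcal T')$.

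For (2), $\mathcal S$ is implementable exactly when $\mathrm{Tr}(\mathcal T)\subseteq\mathrm{Pre}(\mathcal S)$ and $\mathrm{Acc}(\mathcal T)\subseteq\mathrm{Fin}(\mathcal S)$. The left-hand sides equal $\mathrm{Pre}(\widehat{\mathcal S})$ and $\mathrm{Fin}(\widehat{\mathcal S})$. The claim follows by transitivity of $\sqsubseteq$ and $\approx$.

For (3), if $\widehat{\mathcal S}$ is trim, the second inclusion in (2) implies the first. Conversely, let $\mathcal S$ be trim and implementable, and let $w\in\mathrm{Tr}(\widehat{\mathcal S})$. Then $w\sqsubseteq\rho$ for some $\rho\in\mathrm{Acc}(\mathcal S)$. The word $w\vee\rho$ is a $B$-bounded accepted extension of $w$, so $\widehat{\mathcal S}$ is trim. ∎

**Corollary 6.3 (Expressive completeness).** *Every implementable finite protocol has the same semantics as a finite confluent protocol, computable in exponential time.*

*Proof.* Take $\widehat{\mathcal S}$, with $B$ the number of states of $\mathcal S$. ∎

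## 7 Derivatives of the characterization

In this section the input is a finite protocol or a finite CLTS, together with the map $\mathrm{ch}$ on the messages occurring in it. For a protocol, $B$ is its number of states.

### 7.1 Checking the Coherence Conditions

**Lemma 7.1.** *Let $\mathcal S$ be a $B$-bounded confluent protocol, and let $\mathcal T$ admit $\mathcal S$. Suppose that $B$, the numbers of participants and events, and the encoding lengths of states of $\mathcal S$ and of each $T_p$ are polynomial in the input size. Suppose also that initial states, transitions and finality are computable in polynomial time. Then coherence is decidable in polynomial space.*

*Proof.* We search nondeterministically for a violating probe. The search follows a run of $\mathcal S$ labeled $\alpha\beta$. It keeps all of $\alpha$ and a cut $u$ of $\beta$. It stores:

- the current protocol state $t$, and the state $s$ reached by $\alpha$ once $\alpha$ has ended;
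- the set $K$ of resources used by dropped events;
- the demand $d$ of the part of $u$ read so far;
- the local states of $\mathcal T$ after the kept events;
- for each queue $c$, the number $\ell_c$ of messages pending after the kept events, capped at $B$.

An event may be kept only if it uses no resource in $K$. A receive on $c$ may be kept only if, in addition, $\ell_c>0$.

The counters can be maintained despite the cap. While $\mathrm{out}_c\notin K$, every receive on $c$ has been kept. The number of pending messages is then at most that of the protocol run, hence at most $B$, so $\ell_c$ is exact. Once $\mathrm{out}_c\in K$, the counter is never decremented again.

The tests $\ell_c>0$ express exactly that $\alpha u$ is compliant. Indeed, the send and receive sequences on $c$ of any prefix of $\alpha u$ are both prefixes of $\mathrm{snd}_c(\alpha\beta)$, so only their lengths matter. The stored data also determine whether $\alpha u$ is accepted. They therefore suffice to detect a violation of Termination Coherence.

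For Demand Coherence, we guess $e$ at the start. If $e={?m}$ with $\mathrm{ch}(m)=c$, we must check that $m$ heads $c$ after $\alpha u$. The search designates one kept occurrence of $!m$ just before which $\ell_c<B$, and sets a marker $j$ to that value of $\ell_c$. It decrements $j$ at each later kept receive on $c$, fails if $j$ becomes negative, and requires $j=0$ at the end.

The restriction $\ell_c<B$ loses nothing. It holds automatically if $\mathrm{out}_c\notin K$ at the time of the send. Otherwise, the message can end up at the head only if $\ell_c=0$ at that time.

At the end, the search checks that the participant executing $e$ has an $e$-transition, and that $s$ does not serve $d_{ue}$. Serving is a reachability question in $\mathcal S$. All data have polynomial size, so Savitch's theorem gives the result. ∎

**Theorem 7.2.** *Implementability of finite confluent protocols is PSPACE-complete. For sink-final confluent protocols it is coNP-complete.*

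*Proof.* Local states of the canonical CLTS are sets of protocol states. So Theorem 5.4 and Lemma 7.1 give membership in PSPACE. Hardness is Theorem 7.7(1). In the sink-final case, coNP-hardness already holds for finite 1-synchronous sender-driven protocols on the peer-to-peer network [18].

For membership in coNP, Corollary 5.5 lets us consider only Demand Coherence. Let $p$ execute $e$. Every probe already satisfies $\alpha u\in\mathrm{Tr}(\mathcal T)$, so the only local condition to check is $(\alpha ue){\Downarrow}p\in\mathrm{Tr}(\mathcal S){\Downarrow}p$. We therefore replace the stored local states by a single state of the nondeterministic automaton obtained from $\mathcal S$ by erasing the events of other participants. Each search step, and the final test, can now be verified in polynomial time.

It remains to bound the length of a shortest successful search. Such a search repeats no search state. The value $s$ is set once, and $K$ and $d$ only grow. Call a queue *intact* while neither of its ends lies in $K$. Once $c$ is no longer intact, $\ell_c$ changes monotonically, hence at most $B$ times. So the search splits into polynomially many segments on which $s$, $K$, $d$ and the counters of non-intact queues are constant.

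For an intact queue, $\ell_c$ is the number of messages pending in the protocol run itself. Closed walks are balanced, so this number is the same whenever that run visits the same state $t$. Within a segment, a search state is thus determined by $t$, the state of the erased automaton, and the marker. Each segment therefore has polynomial length. ∎

### 7.2 Complete projection for unrestricted protocols

**Theorem 7.3.**

1. *There is a polynomial-space algorithm that accepts every implementable finite protocol, and accepts a finite protocol only if its canonical CLTS is deadlock-free. On acceptance, the language of this CLTS is the least implementable semantics containing that of the protocol.*
2. *Given a finite CLTS and $B$ in unary, it is decidable in polynomial space whether the CLTS implements some $B$-bounded protocol.*

*Proof.* In both cases we test $B$-coherence, of the canonical CLTS in (1) and of the given one in (2). A state of $\mathcal T|_B$ has polynomial size. We exclude non-final sinks by a reachability test and then apply Lemma 7.1 to $\mathcal T|_B$. Correctness follows from Theorem 6.2 and Lemma 6.1. ∎

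Thus undecidability of implementability does not prevent a projection procedure from being complete while guaranteeing deadlock freedom. The only question the algorithm leaves open is whether the implementation has behaviors that the protocol omits.

**Corollary 7.4.** *Given a finite CLTS $\mathcal T$ and $B$ in unary, the following conjunction is decidable in polynomial space: every trace extends to an accepted trace, and every accepted trace is equivalent to a $B$-bounded one.*

*Proof.* We show that the conjunction holds exactly when $\mathcal T|_B$ is trim and $\mathcal T$ is $B$-coherent.

If the conjunction holds, every trace $w$ satisfies $w\sqsubseteq\rho$ for some $\rho\in\mathrm{Acc}(\mathcal T|_B)$. Taking $w\vee\rho$ for $B$-bounded $w$ shows that $\mathcal T|_B$ is trim. By Lemma 4.4, $\mathcal T$ implements it, and so is $B$-coherent.

Conversely, if $\mathcal T$ implements the trim protocol $\mathcal T|_B$, every trace $w$ again has such a $\rho$, and $w\vee\rho$ is accepted. The second conjunct follows from $\mathrm{Acc}(\mathcal T)=\mathrm{Fin}(\mathcal T|_B)$. ∎

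### 7.3 Unambiguous protocols

A protocol has *ambiguity at most $k$* if each $\approx$-class contains the labels of at most $k$ accepting runs. It is *unambiguous* if this holds for $k=1$. Such a protocol may be nondeterministic and may branch between events of unrelated participants.

**Theorem 7.5.** *Implementability of trim unambiguous finite protocols is PSPACE-complete. Every implementable trim finite protocol has the same semantics as a trim unambiguous one.*

*Proof.* Hardness is Theorem 7.7(1). For membership, first test in polynomial space that the canonical CLTS is $B$-coherent and that $\widehat{\mathcal S}$ is trim. By Theorem 6.2, it remains to decide $\mathrm{Acc}(\widehat{\mathcal S})\subseteq\mathrm{Fin}(\mathcal S)$.

*Normal forms.* Order the events linearly. Call a trace of $\widehat{\mathcal S}$ *normal* if it is lexicographically least among the equivalent traces of $\widehat{\mathcal S}$. We claim that a trace $w$ is not normal exactly when

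$$w=x\,b\,y\,a\,z,\quad\text{where } a<b,\ \ xa\in\mathrm{Tr}(\widehat{\mathcal S}),\ \text{ and $a$ is independent of every letter of } by.$$

Given this factorization, $xa\sqsubseteq w$. By Lemma 3.1, $xa\vee w$ is a smaller equivalent trace of $\widehat{\mathcal S}$. Conversely, suppose a smaller equivalent trace starts with $xa$ while $w$ starts with $xb$, where $a<b$. Then $xa\sqsubseteq w$, and the first occurrence of $a$ after $x$ in $w$ gives the factorization.

Define a deterministic automaton $N$ with states $(t,Z)$, where $t$ is a state of $\widehat{\mathcal S}$ and $Z$ is a set of events, initially empty. A state is final if $t$ is. If $t\xrightarrow{b}t'$ and $b\notin Z$, then $(t,Z)\xrightarrow{b}(t',Z')$, where

$$Z'=\{a\mid a\text{ is independent of }b,\text{ and either }a\in Z\text{ or }(a<b\text{ and $a$ is enabled at $t$})\}.$$

The set $Z$ holds the letters that would complete a forbidden factorization. Hence $N$ accepts exactly one word from each class that meets $\mathrm{Acc}(\widehat{\mathcal S})$.

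*Counting.* Let $f(n)$ and $g(n)$ count the accepting runs of length $n$ in $\mathcal S$ and in $N$. By unambiguity, $f(n)$ counts the classes of length $n$ that meet $\mathrm{Acc}(\mathcal S)$. These are among the $g(n)$ classes that meet $\mathrm{Acc}(\widehat{\mathcal S})$. So the required inclusion holds if and only if $f=g$.

Let $M$ be the transition-count matrix of the disjoint union of $\mathcal S$ and $N$. We index it by all possible state encodings, since unreachable states do not affect the counts. Its dimension $D$ is exponential, and its entries are computable in polynomial time. The difference $f(n)-g(n)$ is a fixed linear combination of entries of $M^n$. By Cayley–Hamilton, it vanishes everywhere if it vanishes for all $n<D$.

For $n<D$, the absolute value of the difference is at most $2^E$, with $E$ exponential. Since $\operatorname{lcm}(1,\dots,k)\ge2^{k-1}$, a nonzero difference is nonzero modulo some $k\le E+2$. Both $n$ and $k$ have polynomially many bits. An entry of $M^n$ modulo $k$ can be computed by recursive squaring, with depth $O(\log n)$ and polynomial space per level. Trying all $n$ and $k$ decides $f=g$ in polynomial space.

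Finally, let $\mathcal S$ be any implementable trim finite protocol. The construction of $N$ did not use unambiguity. Trimming $N$ gives an unambiguous protocol with the same set $\mathrm{Fin}$ as $\mathcal S$. For a trim protocol, $\mathrm{Pre}$ is the prefix closure of $\mathrm{Fin}$ by Lemma 3.1, so the two semantics agree. ∎

Theorem 7.5 takes unambiguity as a promise. Without the promise, one can still decide whether a trim finite protocol is *both* unambiguous and implementable. After the first two tests, this holds exactly when $\mathcal S$ and $N$ have equally many accepting runs in every commutation class. That property of two finite automata is decidable by Varricchio's theorem [26].

### 7.4 The decidability boundary

A finite protocol is *globally cooperative* if, for every nonempty closed walk, the edges $\{p,q\}$ of the messages $(p,q,x)$ sent on it form a connected graph. Every protocol with at most three participants has this property. The next two theorems are proved in Appendices A.2 and A.3.

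**Theorem 7.6.** *Implementability of globally cooperative finite protocols is decidable.*

**Theorem 7.7.** *On each of the peer-to-peer, mailbox, senderbox and bag networks:*

1. *Implementability is PSPACE-hard for finite protocols that are trim, unambiguous and confluent. They can be taken 1-synchronous and sender-driven.*
2. *Implementability is undecidable for deterministic, trim, sink-final finite protocols that have four participants, have ambiguity at most two, and violate confluence only at the initial state.*

Together with Theorem 7.2, this shows which of the assumptions of [19] affect the complexity. Crossing messages, races and mixed choice in confluent protocols leave the problem in coNP. Allowing final states with outgoing transitions makes it PSPACE-complete.

## 8 Related Work

*Global protocol specifications.* Coherence conditions for 1-synchronous sender-driven protocols were introduced by Li et al. [18] and made network-parametric by Li and Wies [19]. We follow their problem statement and their treatment of infinite words. Stutz and D'Osualdo [25] introduced protocol state machines. They give a PSPACE projection for a "tame" subclass of the sender-driven ones, by reduction to the 1-synchronous case. To our knowledge, no decision procedure was known for all sender-driven protocol state machines, which are a special case of Theorem 7.2. Recent type systems and projections for asynchronous mixed choice [3, 4, 21] provide sufficient conditions for correctness.

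*Realizability with unrestricted choice.* Lohrey [20], building on Alur et al. [1], proves that safe realizability is EXPSPACE-complete for globally cooperative HMSCs and undecidable in general. Theorem 7.6 extends his decidability result beyond HMSCs and to further networks. Theorem 7.7(2) uses a standard encoding of Post's correspondence problem to place the known undecidability immediately outside our classes.

Di Giusto, Lozes and Urso [9, 10] reduce asynchronous to synchronous realizability for 1-synchronous global types, and decide it when a complement is supplied. Theorem 6.2 has a similar role for protocols that need not have synchronous executions. Li and Stutz [17] identified unambiguity as a source of decidability for *rendezvous* realizability, with an EXPTIME bound through multiplicity equivalence. Theorem 7.5 treats unbounded asynchronous communication and determines the exact complexity. Realizability with extra message data and possible deadlocks [5, 11] is a different problem.

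*Bounded verification of communicating machines.* Genest, Kuske and Muscholl [12] decide existential $B$-boundedness under the promise of deadlock freedom, which is itself undecidable. Corollary 7.4 decides the conjunction without a promise.

The closest precursor of Demand Coherence is the $k$-exhaustivity of Lange and Yoshida [16]. It requires that a blocked send become possible within the bound after moves of other participants. Their safety theorem assumes machines without mixed states, together with bound-independence conditions. A demand instead records the next events of several participants at once, including receives whose messages have not yet been sent. This is what makes Lemma 6.1 exact for arbitrary machines.

*Techniques from concurrency theory.* Confluence and Lemma 5.2 follow the familiar diamond reasoning for trace automata [23]. The automaton $N$ uses lexicographic normal forms [2], implemented with sleep sets [13]. Deciding inclusion for unambiguous automata by counting goes back to Stearns and Hunt [24]. The numbering of messages in Appendix A.2 is due to Kuske [15] and is also used in [11].

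## 9 Conclusion

Decidable implementability requires neither synchronous specifications nor sender-driven choice. Every implementable finite protocol has a confluent presentation, on which the problem is solvable in polynomial space. For other presentations, the sole obstacle is the comparison of two finite automata up to commutation, and a complete projection procedure can guarantee deadlock freedom without making that comparison.

Two questions remain open here. The first concerns queues with several senders and receivers when their message order is hidden, since Lemma 3.1 relies on observing that order. The second is how to turn Theorem 5.4, which holds for infinite states and data, into a symbolic algorithm.

## References

[1] R. Alur, K. Etessami, M. Yannakakis. Realizability and verification of MSC graphs. *Theor. Comput. Sci.* 331, 2005.

[2] A. V. Anisimov, D. E. Knuth. Inhomogeneous sorting. *Int. J. Comput. Inf. Sci.* 8, 1979.

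[3] F. Barbanera, M. Dezani-Ciancaglini. Asynchronous multiparty sessions with mixed choice. arXiv:2604.06872, 2026.

[4] L. Bocchi, R. Hu, A. L. Voinea, S. Thompson. Mixed choice in asynchronous multiparty session types. arXiv:2602.23927, 2026.

[5] B. Bollig, M. Fortin, P. Gastin. High-level message sequence charts: satisfiability and realizability revisited. arXiv:2504.19814, 2025.

[6] D. Brand, P. Zafiropulo. On communicating finite-state machines. *J. ACM* 30, 1983.

[7] M. Clerbout, M. Latteux. Semi-commutations. *Inf. Comput.* 73, 1987.

[8] V. Diekert, G. Rozenberg (eds.). *The Book of Traces*. World Scientific, 1995.

[9] C. Di Giusto, É. Lozes, P. Urso. Realisability and complementability of multiparty session types. arXiv:2507.17354, 2025.

[10] C. Di Giusto, É. Lozes, P. Urso. On the impact of the communication model on realisability. arXiv:2512.05609, 2025.

[11] B. Genest, D. Kuske, A. Muscholl. A Kleene theorem and model checking algorithms for existentially bounded communicating automata. *Inf. Comput.* 204, 2006.

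[12] B. Genest, D. Kuske, A. Muscholl. On communicating automata with bounded channels. *Fundam. Inform.* 80, 2007.

[13] P. Godefroid. *Partial-Order Methods for the Verification of Concurrent Systems*. LNCS 1032, 1996.

[14] D. Kozen. Lower bounds for natural proof systems. FOCS 1977.

[15] D. Kuske. Regular sets of infinite message sequence charts. *Inf. Comput.* 187, 2003.

[16] J. Lange, N. Yoshida. Verifying asynchronous interactions via communicating session automata. CAV 2019.

[17] E. Li, F. Stutz. Global protocols under rendezvous synchrony: from realizability to type checking. arXiv:2602.09197, 2026.

[18] E. Li, F. Stutz, T. Wies, D. Zufferey. Characterizing implementability of global protocols with infinite states and data. *Proc. ACM Program. Lang.* 9 (OOPSLA), 2025.

[19] E. Li, T. Wies. Implementability of global distributed protocols modulo network architectures. arXiv:2602.10320, 2026.

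[20] M. Lohrey. Realizability of high-level message sequence charts: closing the gaps. *Theor. Comput. Sci.* 309, 2003.

[21] J. Masters, N. Yoshida. What is a good projection? Correctness and separation results of end-point projections. arXiv:2610.28525, 2026.

[22] A. Muscholl, D. Peled. Message sequence graphs and decision problems on Mazurkiewicz traces. MFCS 1999.

[23] E. W. Stark. Connections between a concrete and an abstract model of concurrent systems. MFPS 1989.

[24] R. E. Stearns, H. B. Hunt III. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. *SIAM J. Comput.* 14, 1985.

[25] F. Stutz, E. D'Osualdo. An automata-theoretic basis for specification and type checking of multiparty protocols. ESOP 2025.

[26] S. Varricchio. On the decidability of the equivalence problem for partially commutative rational power series. *Theor. Comput. Sci.* 99, 1992.

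## A Appendix

### A.1 Proofs for §4

A *maximal trace* of $\mathcal S$ is an accepted trace or the label of an infinite run. An infinite word is compliant if its finite prefixes are. Let $W$ be the set of compliant finite or infinite words that have the same participant projections as some maximal trace. The semantics of [19] consists of the finite words of $W$ and the infinite words whose finite prefixes are all prefixes of words in $W$.

**Proposition A.1.** *Suppose that every queue $c$ either has a single sender, or has a single receiver and satisfies $\mathrm{rcv}_c(\rho)=\mathrm{snd}_c(\rho)$ for all maximal traces $\rho$. Then this semantics equals $\mathcal C(\mathcal S)$.*

*Proof.* Let $w\in W$, with witness $\rho$. Every letter occurs equally often in $w$ and $\rho$. So on each queue their send sequences have equal length, as do their receive sequences.

If $c$ has a single sender, that sender's projection gives $\mathrm{snd}_c(w)=\mathrm{snd}_c(\rho)$. The receive sequences are prefixes of this word of equal length, so they agree too.

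In the other case, the receiver's projection gives $\mathrm{rcv}_c(w)=\mathrm{rcv}_c(\rho)=\mathrm{snd}_c(\rho)$. This word is a prefix of $\mathrm{snd}_c(w)$ of the same length, so the two are equal.

Thus $w$ and $\rho$ agree on all resources. Hence the finite words of $W$ are exactly $\mathrm{Fin}(\mathcal S)$, and all finite prefixes of words in $W$ lie in $\mathrm{Pre}(\mathcal S)$.

Conversely, let $u$ be compliant with $u\sqsubseteq\rho\in\mathrm{Tr}(\mathcal S)$. Extend $\rho$ to a maximal trace $\rho\rho'$. Then $(u\vee\rho)\rho'$ belongs to $W$ and extends $u$. ∎

### A.2 Proof of Theorem 7.6

We use the following result [7, 22]. Suppose that, in a finite automaton, the letters of every closed walk form a connected subgraph of the dependence relation. Then the closure of its language under swaps of adjacent independent letters is effectively regular.

Tag the $k$-th send and the $k$-th receive on each queue $c$ with $k\bmod B$. Let both use an additional resource $(c,k\bmod B)$, and write $\tilde w$ for the tagged version of $w$. In a $B$-bounded word, the $k$-th receive lies between the $k$-th and the $(k+B)$-th send. Sends and receives therefore alternate on each new resource, and its projection is determined by $\mathrm{snd}_c$ and $\mathrm{rcv}_c$. Consequently, two $B$-bounded words are equivalent if and only if their tagged versions are equivalent with respect to all resources, old and new.

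Adding counters modulo $B$ to $\mathcal S$, and keeping the reachable states, gives an automaton for its tagged traces. Consider a nonempty closed walk of this automaton, and repeat it forever. The walk is balanced and queues are FIFO. So every message sent on it is eventually received on it, and every sufficiently late receive consumes a message sent on it.

Thus the walk contains a tagged send if and only if it contains the corresponding tagged receive. These two letters share a resource, as do any two letters of the same participant. By global cooperation, the letters of the walk are connected.

The commutation closures $X$ of the tagged accepted traces and $Y$ of all tagged traces are therefore effectively regular. Let $w$ be $B$-bounded. Then $w\in\mathrm{Fin}(\mathcal S)$ if and only if $\tilde w\in X$.

Likewise, $w\in\mathrm{Pre}(\mathcal S)$ if and only if $\tilde w$ is a prefix of a word in $Y$. For the forward direction, if $w\sqsubseteq\rho\in\mathrm{Tr}(\mathcal S)$, then $w\vee\rho$ is a $B$-bounded extension of $w$ equivalent to $\rho$. For the converse, erase the tags.

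Both inclusions of Theorem 6.2(2) thus become inclusions between regular languages. Since $B$-coherence is decidable, so is implementability. ∎

### A.3 Proof of Theorem 7.7

Write $p\Rightarrow q:x$ for the four events in which $p$ sends $x$ to $q$, $q$ receives it, $q$ sends an acknowledgment, and $p$ receives that. All protocols below are 1-synchronous, so their traces are compliant on every network.

*(1)* Intersection emptiness for complete deterministic finite automata $A_1,\dots,A_k$ is PSPACE-complete [14]. We may assume $k\ge2$ and $L(A_1)\ne\emptyset$. The participants are $p,q,p_1,\dots,p_k$, and the protocol has four stages.

1. Participant $p$ chooses $i\in\{0,\dots,k\}$. For $j=1,\dots,k$ it performs $p\Rightarrow p_j:\mathsf{yes}$ if $i\in\{0,j\}$, and $p\Rightarrow p_j:\mathsf{no}$ otherwise. These $k+1$ distinct sequences are arranged as a prefix tree.
2. Participant $p$ chooses a word $w$ letter by letter, followed by an end marker. It passes each symbol to $p_1,\dots,p_k$ in turn, using $\Rightarrow$. If $i\ge1$, the protocol state tracks $A_i$ on $w$.
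3. Participant $p$ sends $\mathsf{go}$ to $q$, which receives it. The state reached is final exactly when $i\ge1$ and $w\in L(A_i)$.
4. In every case the protocol continues with $q\Rightarrow p_j:\mathsf{bye}$ for $j=1,\dots,k$, and reaches a final sink.

This protocol $\mathcal S$ has polynomial size and is trim and deterministic. Only $p$ makes choices, and it makes them by sending, so $\mathcal S$ is confluent. Two distinct accepting runs differ in length or in their projection onto $p$, so $\mathcal S$ is unambiguous.

Let $\mathcal T$ be the canonical CLTS. Every participant alternates sends and receives, and only $p$ starts with a send. Hence at any time either one message is in flight and nobody can send, or none is in flight and one participant holds the turn. The holder's possible sends are exactly those of the protocol: the view of $p$ determines the protocol state, each $p_j$ can only acknowledge, and $q$ follows a fixed sequence. By induction, $\mathrm{Tr}(\mathcal T)=\mathrm{Tr}(\mathcal S)$.

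The accepted views of $p$ and of each $p_j$ end with a send. So in an accepted trace of $\mathcal T$ the turn is held by $q$, and the trace ends at the end of stage 3 or stage 4. In the latter case $\mathcal S$ accepts it.

At the end of stage 3, the views of $p$ and $q$ are always accepted, the latter because $L(A_1)\ne\emptyset$. The view of a participant $p_j$ that was told $\mathsf{yes}$ is accepted exactly when $w\in L(A_j)$. There are two cases.

- If $i\ge1$, acceptance by $\mathcal T$ implies $w\in L(A_i)$, and hence acceptance by $\mathcal S$.
- If $i=0$, then $\mathcal T$ accepts exactly when $w\in\bigcap_jL(A_j)$. This trace is not in $\mathrm{Fin}(\mathcal S)$, because the views of $p$ and $q$ identify a non-accepting run.

So $\mathcal S$ is implementable if and only if the intersection is empty.

*(2)* Let $g_1,g_2:\Gamma^*\to\Theta^*$ be nonerasing morphisms. It is undecidable whether $g_1(u)=g_2(u)$ for some nonempty $u$. Use participants $p,q,p',q'$, and abbreviate $p\Rightarrow q:x$ by $[x]$ and $p'\Rightarrow q':x$ by $[x]'$.

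The protocol has two branches. Branch 1 begins with $[\mathsf{go}][\mathsf{go}]'$, and branch 2 begins with $[\mathsf{go}]'[\mathsf{go}]$. In branch $j$, participant $p$ then transmits a word $u\#$ and $p'$ transmits a word $v\#$, on the following schedule.

- After $p$ transmits a letter $x$, participant $p'$ transmits symbols, which the protocol compares with $g_j(x)$. If all of $g_j(x)$ is matched, $p$ moves next.
- If $p'$ deviates, by a different letter or an early $\#$, then $p$ finishes its word freely. Afterwards $p'$ does the same, unless it has already finished.
- If $p$ transmits $\#$ before any deviation, then $p'$ finishes its word. Unless $u$ is empty, it must transmit at least one more letter before $\#$.

When both words have ended, the protocol is in a final sink.

Branch $j$ has exactly one accepting run for each pair $(u,v)$ with $u=\varepsilon$ or $v\ne g_j(u)$, and no other accepting runs. So the protocol is deterministic, trim and sink-final, and has ambiguity at most two. At every state other than the initial one, all transitions belong to one participant.

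Every $u$ and every $v$ occurs in some accepting run. The canonical CLTS therefore runs two independent dialogues with arbitrary $u$ and $v$. On the four networks, these dialogues share no resource. Every trace of the CLTS extends to an accepted one, and the classes of accepted traces correspond to all pairs $(u,v)$.

By Lemma 4.4, the protocol is implementable exactly when every pair is generated by some branch. This fails exactly when $g_1(u)=g_2(u)$ for some nonempty $u$. ∎
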